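# Chaotic motion of a coil-driven magnetic pendulum: a proof for the magnetic charges model and the experimentally fitted model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a pendulum whose magnet swings above a coil carrying a sinusoidal current. Chaos in this system has been reported from simulations and measurements. Here it is proved for both the magnetic charges model and the experimentally fitted model, with the full Stribeck friction and without a computer. In an explicit region of the frequency–current plane, the side to which the pendulum falls and its number of passes over the coil can be prescribed independently in every period. At the measured operating point, 1.1 Hz and 550 mA, the topological entropy is at least ln 10 for the first model and ln 4 for the second. The same chaos occurs at every frequency, for a general class of bell-shaped magnetic potentials, once the current is large enough. We obtain the exact large-current law for the entropy of the sequence of sides and passes. It depends on the magnetic torque only through its slope at the origin.

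## 1. Introduction

Magnetic pendulums are convenient systems for observing strongly nonlinear motion. A coil below the rest position alternately creates a potential barrier and a narrow well. Khomeriki [2] related the chaos of such a pendulum to parametric resonance, and Wijata et al. [3] analyzed one-side oscillations with a torque fitted to measurements.

Nana et al. [1] compared the fitted torque with one derived from magnetic charges. They used harmonic balance, experiments and numerical diagrams in which responses of period above ten were classified as chaotic. The two models behaved similarly. Later studies treated two coils [4] and a state-dependent current phase [5], again with numerical and experimental evidence of chaos.

Proofs exist for other equations. Shooting arguments were applied to forced pendulums in [6,7], and Capiński et al. [8] recently gave a computer-assisted proof for the frictionless driven pendulum. Berglund and Kunz [9] analyzed chaotic hysteresis in a slowly oscillating double well.

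The closest mathematical results concern superlinear equations with a sign-changing coefficient. Terracini and Verzini [10], Capietto et al. [11] and Papini and Zanolin [12] constructed solutions with prescribed numbers of zeros, and [11] includes linear damping. We take from these works the idea of coding motions by their zeros, and we use the stretching theorem of [13,14]. Their superlinear estimates do not apply here, because the magnetic torque is bounded and localized. A large motion can lose its energy by being captured in the well.

In this work we bound that loss and prove two results, which to our knowledge are new.

- **Result 1** establishes chaos in both models, with the parameters of [1], in an explicit region containing the chaotic experiment at 1.1 Hz and 550 mA.
- **Result 2** establishes chaos at every frequency for large currents and a general torque, together with a sharp entropy law.

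Section 2 gives the models and basic estimates, and Section 3 derives a criterion for chaos. Sections 4 and 5 verify it. Section 6 relates the results to the published experiment, and Section 7 concludes.

## 2. Physical description and mathematical model

### 2.1 Physical description

The pendulum has angle $\theta$ and an elastic joint. The coil current is $i=I_m\sin\omega t$, with $\omega=2\pi f$, and a positive current repels the magnet. We call a zero of $\theta$ a *pass*.

### 2.2 Mathematical models

Both models of [1] have the form

$$J\ddot\theta+\beta\dot\theta+\Gamma_s(\dot\theta)+C\theta+\gamma\sin\theta=iE\,h(\theta),\qquad h=-\frac{dw}{d\theta},\quad w(0)=1,$$

$$\Gamma_s(\dot\theta)=\big[M_c+(M_s-M_c)e^{-\dot\theta^2/v_s}\big]\tanh(\chi\dot\theta).$$

In SI units, $J=6.787\cdot10^{-4}$, $\beta=2.019\cdot10^{-4}$, $C=0.01742$, $\gamma=0.058$, $M_c=2.223\cdot10^{-4}$, $M_s=4.436\cdot10^{-4}$, $v_s=0.5374$ and $\chi=5.759$. The magnetic parameters of [1] give Table 1, where $\kappa=h'(0)$.

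**Table 1.** The two interactions.

| | Model 1 (charges) | Model 2 (fitted) |
|---|---|---|
| $E$ (J/A) | $0.057$ | $0.04253$ |
| $w$ | $[1+312(1-\cos\theta)]^{-1/2}$ | $e^{-\theta^2/b}$, $b=0.01818$ |
| $h$ | $156\,w^3\sin\theta$ | $2\theta w/b$ |
| $\kappa$ | $156$ | $2/b$ |

In Model 1 we set $w=w(\pi)=1/25$ for $|\theta|\ge\pi$. Section 4.3 shows that this cut-off has no effect on our motions up to 2 A, the thermal limit of the rig.

Put $s=\omega t-\pi/2$ and $v=\theta'=d\theta/ds$. The equation becomes

$$\theta''+D(\theta')+g(\theta)=P\cos s\;h(\theta),\qquad P=\frac{EI_m}{J\omega^2},\qquad \lambda=\sqrt{\kappa P}, \tag{1}$$

where $g=(C\theta+\gamma\sin\theta)/(J\omega^2)$ and $D(v)=[\beta\omega v+\Gamma_s(\omega v)]/(J\omega^2)$. We write $G=\int_0^\theta g$ and $H=v^2/2+G+Pw\cos s$.

The coil attracts during $\mathcal A=[\pi/2,3\pi/2]$ and its translates by $2\pi$. To each such interval we attach a symbol $(\epsilon,n)$. Here $\epsilon$ is the sign of $\theta$ just after the interval begins, and $n$ is the number of passes in it. The sequence of symbols is the *record* of the motion.

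### 2.3 Comparison between the models

Both models belong to the following class. The functions $g,D,h$ are odd and locally Lipschitz, $w\ge0$, $\theta h$ is bounded, and

$$0\le\theta g\le\Omega^2\theta^2,\qquad |D(v)|\le d|v|,\qquad 0\le\theta h\le\kappa\theta^2,\qquad h=\kappa\theta+O(\theta^3), \tag{2}$$

with $\Omega,\kappa>0$. Reversing time only replaces $D$ by $-D$, so the class is preserved.

By (2), there is a constant $C_1$ with $\kappa-h/\theta\le C_1(1-w)$. We may take $C_1=640$ in both models. In Model 2 the left side equals $\kappa(1-w)$. In Model 1 it is at most $\kappa[3(1-w)+1-\sin\theta/\theta]$, and on $[0,\pi]$

$$1-\frac{\sin\theta}{\theta}\le\frac{1-\cos\theta}{2}\le\frac{25}{24}(1-w),$$

because $1-w$ is concave in $1-\cos\theta$. The bound is immediate for $|\theta|>\pi$.

Solutions of (1) exist for all time. Each satisfies a linear equation $\theta''+\tilde d\theta'+\tilde q\theta=0$, with $|\tilde d|\le d$ and $\tilde q=(g-Ph\cos s)/\theta$. The zeros of a nontrivial motion are simple.

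### 2.4 Motion near and away from the equilibrium

**Phase angle.** Write $\Omega\theta=N\sin\varphi$ and $v=N\cos\varphi$. Passes are the crossings of multiples of $\pi$ by $\varphi$, and all are upward. From (1),

$$\varphi'\le\Omega+\frac{\Omega\theta(D-Ph\cos s)}{N^2}.$$

The friction term is at most $d/2$, so $\varphi'\le\Omega+d/2$ while the coil repels. While it attracts, $N^2\ge2H+2Pw|\cos s|$. Hence, for $\eta\ge0$,

$$H\ge\eta P\ \text{ and }\ \theta h\le2\mu(w+\eta)\quad\Longrightarrow\quad \varphi'\le\Omega(1+\mu)+\frac{\Omega\theta D}{N^2}. \tag{3}$$

**Small motions make many passes.** On $\mathcal A$ put $r=s-\pi/2$ and $Y=v^2/2+G+P(1-w)\sin r$. Suppose that $C_1Y\le0.16$ on $\mathcal A$. Then $\tilde q\ge m^2-0.16$, where $m=\lambda\sqrt{\sin r}$.

Set $\rho=m'/(2m)=\tfrac14\cot r$, and define $\psi$ by $m\theta=R\sin\psi$ and $v+\rho\theta=R\cos\psi$. Differentiation gives

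$$\psi'=m\cos^2\psi+\tilde d\sin\psi\cos\psi+\frac{\tilde q+\rho^2-\tilde d\rho-\rho'}{m}\sin^2\psi .$$

Since $\rho^2-\tilde d\rho\ge-d^2/4$ and $-\rho'\ge1/4$, we get $\psi'\ge m-d/2-\Delta/m$, where $\Delta=\max(d^2/4-0.09,0)$. Also $\int_0^\pi(\sin r)^{-1/2}dr<5.25$. A nontrivial motion therefore makes at least $M$ passes in the interior of $\mathcal A$, for any integer

$$M<c_*\lambda-\frac d2-\frac{2\Delta}{\lambda},\qquad c_*=\frac1\pi\int_0^\pi\sqrt{\sin r}\,dr\approx0.76276. \tag{4}$$

This applies to all nontrivial motions sufficiently close to rest. For $\lambda\ge1$ it also applies if

$$\theta(\pi/2)=0,\qquad |v(\pi/2)|=u>0,\qquad C_1\lambda e^{2\pi d}u^2\le0.16. \tag{5}$$

To see this, note that $Y'\le P(1-w)\max(\cos r,0)+2dY$. For $r\le1/\lambda$ use $P(1-w)\le\lambda^2r^2\max_{[0,r]}Y$, and afterwards use $P(1-w)\le Y/\sin r$. Gronwall's inequality gives

$$Y\le\frac{u^2e^{2\pi d+1/(3\lambda)}}{2\sin(1/\lambda)}\le\lambda e^{2\pi d}u^2 .$$

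**No motion makes many more.** Repeat the calculation with $m=(\Omega^2+\lambda^2\sin r)^{1/2}$ and without $\rho$. Since $\tilde q\le m^2$, we get $\psi'\le m+d/2+|m'|/(2m)$. Every nontrivial motion thus satisfies

$$(n-1)\pi\le\int_0^\pi m\,dr+\frac{\pi d}2+\frac12\ln\Big(1+\frac{\lambda^2}{\Omega^2}\Big). \tag{6}$$

**Repulsion.** Let $A>0$. Suppose that $\theta''\ge-d|\theta'|+(A^2+dA)\theta$, with $\theta,\theta'\ge0$ initially and not both zero. Then $\theta$ increases, and $y=\theta'+(A+d)\theta$ obeys $y'\ge Ay$. After a time $T$,

$$\theta\ge\tfrac12\theta(0)e^{AT},\qquad \theta\ge y(0)\,\frac{e^{AT}-1}{2A+d}. \tag{7}$$

We apply this backward from a pass at $\pi/2$ with speed $u$, using the variable $r=\pi/2-s$. Suppose that $\theta$ increases for $0\le r\le3r_0\le\pi/2$ and stays in $[0,\delta]$. Suppose also that $h/\theta\ge0.9\kappa$ there, and that $A^2+dA+\Omega^2\le0.9\lambda^2\sin r_0$.

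On $[0,r_0]$ we have $d\theta/dr\ge u-(d+\Omega^2r)\theta(r_0)$. Integrating this, and using (7) on $[r_0,3r_0]$, gives

$$u\le2\delta\big(1/r_0+d+\Omega^2r_0/2\big)e^{-2Ar_0}. \tag{8}$$

## 3. Dynamical states under a sinusoidal current

### 3.1 Mathematical analysis

Fix $\sigma\in[0,\pi/2)$, positive numbers $\delta,\nu$, and integers $k\ge0$ and $M\ge k+2$, with $M$ satisfying (4). Define

$$B=[-\delta,\delta]\times[-\nu,\nu],\qquad Q^+=\{0\le\theta\le\delta,\ v\ge0,\ \theta=\delta\text{ or }v\ge\nu\},\qquad Q^-=-Q^+ .$$

Let $\bar Q^\pm$ be the mirror images of $Q^\pm$ under $v\mapsto-v$. These four sets and the interior of $B$ cover the strip $|\theta|\le\delta$. A *crossing* is a path in $B$ joining $Q^-$ and $Q^+$.

We require the following conditions for both $D$ and $-D$.

- **(C1)** A nontrivial motion makes at most one pass in $[\sigma,\pi/2]$.
- **(C2)** A nontrivial motion with $|\theta(\sigma)|\le\delta$ and $\theta(\pi/2)=0$ makes at least $M$ passes in the interior of $\mathcal A$.
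- **(C3)** A motion lying in $Q^+$ at $s=\sigma$ has $\theta(\pi/2)>0$ and makes at most $k$ passes in $\mathcal A$.
- **(C4)** If $\sigma>0$, then $Ph\cos\sigma>g$ on $(0,\delta]$. Moreover, a motion lying in $Q^+$ at $s=-\sigma$ first leaves the strip through $\theta=\delta$, and does so before $s=\sigma$.

Let $\Phi$ be the flow map from $\sigma$ to $2\pi-\sigma$. For $\epsilon=\pm$ and $k<n<M$, let $X_{\epsilon,n}$ consist of the points of $B\cap\Phi^{-1}(B)$ whose motion has symbol $(\epsilon,n)$ and no pass at either end of $\mathcal A$.

**These disjoint sets are compact.** A limit point is not the origin, because small motions make at least $M$ passes. Simple zeros persist, so the limit motion has at most $n$ interior passes. By (C2) and its time reverse, it has no pass at the ends of $\mathcal A$. Its symbol is therefore $(\epsilon,n)$.

**Every crossing has a subpath in $X_{\epsilon,n}$ that $\Phi$ maps to a crossing.** By symmetry, take $\epsilon=+$. Orient the crossing from $Q^-$ to $Q^+$. By (C3), $\theta(\pi/2)$ changes from negative to positive along it.

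Keep the part of the path that starts slightly after the last point where $\theta(\pi/2)=0$. Its first motion has at least $M$ passes, by (C2) or by the estimate for small motions. Its last motion has at most $k$.

Normalize $\varphi(\pi/2)\in(0,\pi)$ and put $Z=\varphi(2\pi-\sigma)-(n+1)\pi$. This is continuous along the path and positive at the start. At the end, (C3) and the reverse of (C1) give $\varphi(2\pi-\sigma)<(k+2)\pi$, so $Z<0$.

Where $Z=0$, the motion has a pass at $2\pi-\sigma$. By (C1) it then has exactly $n$ passes in $\mathcal A$, none at the ends. Since $n>k$, the reverse of (C3) gives $|v(2\pi-\sigma)|<\nu$. Thus the zeros of $Z$ are interior to the set of path parameters lying in $X_{+,n}$.

Finitely many components of this closed set cover the zeros of $Z$, and $Z\neq0$ at their endpoints. On one of these components, $Z$ has opposite signs at the two endpoints. Since $|Z|<\pi$ on $X_{+,n}$, the values of $\theta(2\pi-\sigma)$ there also have opposite signs.

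Both endpoints are mapped to $\partial B$. Neither is mapped to $\bar Q^\pm$, again by the reverse of (C3). One therefore goes to $Q^+$ and the other to $Q^-$, as required.

**Every crossing at $s=-\sigma$ has a subpath mapped to a crossing at $s=\sigma$.** Let $\sigma>0$. The torque at $\theta=\pm\delta$ points outward. Hence the path parameters whose motions first leave the strip through $+\delta$, or through $-\delta$, form two disjoint open sets. By (C4), each contains one end of the path.

Between these sets lies a closed interval of motions that stay in the strip, with one endpoint in the closure of each set. The outward torque forces the two endpoint motions to finish in $Q^-$ and $Q^+$. No motion of the interval finishes in $\bar Q^\pm$, by the reverse of (C4). The part of the image between its last visit to $Q^-$ and its next visit to $Q^+$ is a crossing.

### 3.2 Existence of chaotic motions

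We use the following theorem [13,14], which belongs to the theory of topological horseshoes [15]. Let $\Pi$ be a homeomorphism of the plane, and let $X_1,\dots,X_p$, $p\ge2$, be disjoint compact subsets of $B$. Suppose that every crossing has, for each $j$, a subpath in $X_j$ that $\Pi$ maps to a crossing. Then:

- every two-sided sequence of indices is the itinerary of an orbit;
- every $L$-periodic sequence is the itinerary of a fixed point of $\Pi^L$;
- $\Pi$ is semiconjugate, on a compact invariant set, to the full shift on $p$ symbols.

Applying this to the period map of (1), with initial phase $\sigma$, proves the criterion.

**Criterion.** *Under (C1)–(C4), every two-sided sequence $(\epsilon_l,n_l)$ with $k<n_l<M$ is the record of a bounded motion that lies in $B$ at the phases $\sigma+2\pi l$. Periodic records are realized by motions of the same period. On a compact invariant set, the topological entropy of the period map satisfies $h_{\rm top}\ge\ln[2(M-k-1)]$.*

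## 4. Dynamical states for the identified parameters

We now assume, in SI units,

$$\omega\ge6.9,\qquad I_m\ge0.0115\,\omega^2 . \tag{9}$$

Then $\lambda\ge8.9$ in both models, and (2) holds with $\Omega=1.53$ and $d=0.59$. In particular $\Delta=0$.

The bound $|\dot\theta|e^{-\dot\theta^2/v_s}\le\sqrt{v_s/(2e)}$ gives $|vD|\le0.0432v^2+0.0069|v|+0.00032$. Consequently

$$|D|\le0.0432|v|+0.0138,\qquad |vD|\le0.05v^2+0.0021. \tag{10}$$

These bounds also hold for the variant $e^{-\dot\theta^2/v_s^2}$ used in [4,5].

We take $\sigma=0$, $\nu=0.6$, $k=3$ and $M=\lfloor0.7627\lambda-0.3\rfloor\ge6$. Table 2 lists the other constants. The *zone* is $|\theta|\le x$, and

$$\hat w=\max(w-w(x),0),\qquad S_0=\int_{-x}^x\hat w\,d\theta,\qquad S_1=\int_0^x\theta\hat w\,d\theta .$$

**Table 2.** Constants used in the proof. Under (9), $P\ge P_0$.

| | Model 1 | Model 2 |
|---|---|---|
| $P_0$ | 0.965 | 0.72 |
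| $\delta,\ x$ | 0.021, 0.28 | 0.035, 0.24 |
| $w(\delta)\ge$ | 0.9672 | 0.9348 |
| $w(x)\le$ | 0.2758 | 0.0421 |
| $h(\delta),\ h(x)\ge$ | 2.96, 0.90 | 3.59, 1.11 |
| $S_0,\ S_1\le$ | 0.161, 0.0062 | 0.219, 0.0075 |
| $F$ | 2 | 1.7 |
| $K_1,\ K_2$ | 0.659, 0.44 | 0.853, 0.55 |
| $\alpha,\ s_2$ | 0.58, 2.95 | 0.50, 2.85 |
| $\eta_1,\ \mu_1$ | 0.05, 0.40 | 0.37, 0.57 |
| $\eta_2$ | 0 | 0.24 |

For Model 1, the integrals are bounded using $w\le(1+154.9\theta^2)^{-1/2}$ in the zone. For Model 2, $S_0\le\sqrt{\pi b}-2xw(x)$, and $S_1$ is elementary. In both models $h/\theta$ decreases, $h/\theta\ge0.9\kappa$ on $(0,\delta]$, and $h$ has a single maximum for $\theta>0$.

### 4.1 Motions that stay near the barrier

On $[0,\pi/2]$, the function $y=1-1.28(s-\pi/4)^2$ satisfies $0.21\le y\le1$ and $y''+d|y'|+\Omega^2y<0$. Since $\tilde q\le\Omega^2$ there, $\theta/y$ has no positive interior maximum and no negative interior minimum. This proves (C1).

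It also shows that a motion as in (C2) has $|\theta|\le\delta/0.21<0.17$ on $[0,\pi/2]$. Take it positive and follow it backward, with $r=\pi/2-s$. For $r\le\pi/6$ it increases, by the phase bound $\Omega+d/2$. For $r\ge\pi/6$,

$$P\sin r\;\frac{h}{\theta}\ge\frac{P_0\,h(0.17)}{2\cdot0.17}>5>\Omega^2,$$

so it cannot turn. It is therefore monotone and bounded by $\delta$.

Now (8) applies with $r_0=\pi/6$ and $A=0.61\lambda$. It gives

$$C_1\lambda e^{2\pi d}u^2\le1270\,\lambda e^{-1.27\lambda}<0.16\qquad(\lambda\ge8.9).$$

Thus (5) holds, which proves (C2).

### 4.2 Motions ejected from the barrier

Consider a motion starting in $Q^+$ at $s=0$. We show that it keeps enough energy to avoid capture. Put $c=0.55$ and $s_0=\arctan0.1$.

**The fall.** For $s\le0.61$ we have $\cos s>0.819$. On $[0,\delta]$, $dv/d\theta\ge-d$, so a motion starting with $v\ge\nu$ keeps $v>c$ there. On $[\delta,x]$, whenever $0\le v\le c$,

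$$\theta''\ge0.819P_0h(\theta)-2.341\theta-0.038 .$$

The right side is positive on $[\delta,x]$. It is at least $F$ on $[\delta,\delta+c^2/(2F)]$, where $h\ge h(\delta)$. Both facts follow from the endpoint values of $h$.

Hence $v$ reaches $c$ at some time $s_c\ge0$ and stays at least $c$ until the motion leaves the zone. Since $c^2/(2F)\le\delta+cs_0$, we have $\theta\ge c(s-s_0)$ during the fall. The exit time therefore satisfies $s_e\le s_0+x/c<0.61$. Also $\theta(s_c)\le\delta+cs_c$, so

$$\varphi(s_c)\le\Omega(\delta/c+s_c). \tag{11}$$

**Energy balance.** Define $j=e^{s/10}\cos s$ and $K=e^{s/10}H-Pw(x)j$. By (10),

$$K'\ge Pj'\,(w-w(x))-0.0021e^{s/10}. \tag{12}$$

The function $j$ increases on $[0,s_0]$ and decreases on $[s_0,\pi+s_0]$. Initially $K\ge P(w(\delta)-w(x))$. There are three losses to account for.

- The first term of (12) costs at most $0.002P$ on $[0,s_0]$.
- During the rest of the fall, $|j'|\le1.07(s-s_0)$, so it costs at most $1.07PS_1/c^2$.
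- The last term costs at most $0.0074$ up to $s=3$.

Table 2 gives

$$w(\delta)-w(x)-0.002-3.54S_1-0.0074/P_0>K_1 .$$

For $s_e\le s\le s_2$ it follows that

$$K\ge\tilde K:=K_1P-P\int_{\max(s_e,s_0)}^{\max(s,s_0)}|j'|\,\hat w\,ds . \tag{13}$$

**At most one return before $s_2$.** We work on an interval $[s_e,\bar s]$, $\bar s\le s_2$, on which $\tilde K\ge K_2P$. Table 2 gives

$$2K_2P_0e^{-s_2/10}\ge(\Omega x/\sin\alpha)^2 .$$

At $|\theta|=x$ we have $N^2\ge2e^{-s/10}K$, so $|\sin\varphi|\le\sin\alpha$. An entry into the zone thus requires $\varphi\in[\pi-\alpha,\pi)$ modulo $\pi$. Inside the zone, while the coil attracts,

$$v^2\ge2e^{-s/10}K-\Omega^2\theta^2\ge2e^{-s/10}\tilde K\Big(1-\frac{\theta^2\sin^2\alpha}{x^2}\Big)>0. \tag{14}$$

We have $N\ge\Omega x$ during the fall after $s_c$, outside the zone, and wherever (14) holds. By (10), the friction term in $\varphi'$ is then at most $0.0216+0.0138/(\Omega x)<0.06$.

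By (11), as long as there is no return during repulsion,

$$\varphi\le\Omega\delta/c+1.59\,\pi/2<\pi-\alpha .$$

So no such return occurs, and $\theta(\pi/2)>0$ if $\bar s\ge\pi/2$.

After $\pi/2$ we have $H/P\ge K_2e^{-s_2/10}-w(x)\ge\eta_1$. The inequality $\theta h\le2\mu_1(w+\eta_1)$ also holds:

- In Model 1, $\theta\sin\theta\le2(1-\cos\theta)$ gives $\theta h\le w-w^3$, and $0.2w-w^3<0.04$.
- In Model 2, $\theta h\le2\mu(w+\eta)$ holds for all $\theta$ exactly when $e^{-1-\mu}\le\mu\eta$.

Therefore (3) gives

$$\varphi\le\Omega\delta/c+1.59s_2+\Omega\mu_1(s_2-\pi/2).$$

The right side is below $5.60$ in Model 1 and below $5.75$ in Model 2. Both values are less than the corresponding $2\pi-\alpha$. The zone is thus re-entered at most once, and it is crossed monotonically by (14).

**The return does not cause capture.** On $[s_0,\pi]$ we have $e^{s/20}|j'|\le1.31$. By (13) and (14), during the return

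$$-d\big[(2\tilde K)^{3/2}\big]\le\frac{3.93\,P\,\hat w\,|d\theta|}{\sqrt{1-\theta^2\sin^2\alpha/x^2}} .$$

As $|\theta|$ grows, $\hat w$ decreases and the reciprocal square root increases. Chebyshev's integral inequality bounds the total loss by $3.93PS_0\alpha/\sin\alpha$. Hence

$$\Big(\frac{2\tilde K}{P}\Big)^{3/2}\ge(2K_1)^{3/2}-\frac{3.93\,S_0\,\alpha}{\sqrt{P_0}\,\sin\alpha}>(2K_2)^{3/2}.$$

The last inequality reads $0.831>0.826$ in Model 1 and $1.170>1.154$ in Model 2. So $\tilde K$ never falls to $K_2P$, and all the estimates above hold up to $s_2$.

**The rest of the attraction.** For every $s$,

$$(e^{s/10}H)'\ge Pj'w-0.0021e^{s/10}. \tag{15}$$

After $s_2$, the function $j$ decreases to a minimum above $-1.376$ and then increases. On $[s_2,3\pi/2]$ we obtain

$$\frac{e^{s/10}H}{P}\ge K_2-1.376+(1-w(x))|j(s_2)|-\frac{0.006}{P_0}.$$

The right side exceeds $0.012$ in Model 1 and $0.385$ in Model 2. Since $e^{3\pi/20}<1.602$, we have $H\ge\eta_2P$ on all of $\mathcal A$.

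In both models (3) now applies with $\mu=3/4$, and

$$\varphi'\le1.75\,\Omega+d/2<3 .$$

As $0<\varphi(\pi/2)<\pi$, we get $\varphi(3\pi/2)<4\pi$. There are at most three passes in $\mathcal A$. Only absolute bounds on $D$ were used, so (C3) holds for both $D$ and $-D$.

### 4.3 The region of chaos

It remains to remove the cut-off in Model 1 for $I_m\le2$ A. The motions supplied by the criterion lie in $B$ at $s=0$ and $s=2\pi$, where $H\le1.19P$.

At $|\theta|=\pi$ we would have

$$\frac HP\ge\frac{C\pi^2/2+2\gamma}{EI_m}-\frac1{25}>1.73 .$$

This is impossible on $[0,\pi]$, where $H$ does not increase. If it occurred on $[\pi,2\pi]$, then (15) would give $H(2\pi)\ge P(1.73e^{\pi/10}-0.018)e^{-\pi/5}>1.25P$, a contradiction. Hence $|\theta|<\pi$ throughout. We have proved the following.

**Result 1.** *Let $\omega\ge6.9$ rad/s and $I_m\ge0.0115\,\omega^2$. In Model 1 assume also $I_m\le2$ A, or keep the cut-off. Put $M=\lfloor0.7627\lambda-0.3\rfloor\ge6$. In both models, every two-sided sequence of sides $\epsilon_l=\pm$ and pass numbers $n_l\in\{4,\dots,M-1\}$ is the record of a bounded motion. Periodic sequences are realized by motions of the same period, and*

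$$h_{\rm top}\ge\ln(2M-8)\ge\ln4 .$$

## 5. Dynamical states at large currents

We now fix any frequency and any $g,D,w$ in the class of Section 2.3, and let $P\to\infty$.

### 5.1 Mathematical analysis

After subtracting $w(\infty)$ from $w$ and rescaling $P$, we may assume $w(\infty)=0$. This does not change $\lambda$.

Choose $\tau\in(0,\pi/2)$ with $\tau(\Omega+d/2)<\pi/2$. Put $\sigma=\pi/2-\tau$ and $\nu=1$, and choose $\delta$ so that $h/\theta\ge0.9\kappa$ on $(0,2\delta]$. Let $M$ be the largest integer satisfying (4).

The phase bound proves (C1). It also shows that the motions in (C2) are monotone on $[\sigma,\pi/2]$. By (8), with $r_0=\tau/3$ and $A$ proportional to $\lambda$, their speed $u$ is exponentially small in $\lambda$. Thus (5) and (C2) hold for large $P$.

Next take a motion in $Q^+$ at $s=\pm\sigma$, and put $A=\tfrac12\sqrt{\kappa P\sin(\tau/2)}$. For large $P$, estimate (7) applies while $\theta\le2\delta$ and $|s|\le\sigma+\tau/2$, with $y(0)\ge1$. The motion therefore reaches $2\delta$ in a time $O(A^{-1}\ln A)$. This proves (C4).

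On $[\delta,2\delta]$ we have $v\,dv/d\theta\ge A^2\delta/2$ whenever $v\le A\delta$. So $v\ge A\delta$ at $2\delta$. On any fixed interval $[2\delta,x]$ the speed then drops by only $O(1)$.

A motion starting at $\sigma$ thus reaches $x$ at time $\sigma+o(1)$, with $v\ge A\delta/2=:c\sqrt P$. The constant $c$ is independent of $x$. At that moment $\varphi=o(1)$, so $\theta$ keeps increasing until $s=\pi/2$.

Now put $K=e^{2ds}H$ and $j=e^{2ds}\cos s$. Then $K'\ge Pj'w$, and $K\ge c^2P/2$ on arrival at $x$. Fix $x$ so large that

$$w(x)\int_0^{2\pi}|j'|\,ds\le c^2/8 .$$

As long as $K\ge c^2P/4$, we have $H\ge\eta P$ with $\eta=c^2e^{-3\pi d}/4$. Estimate (3), with $\mu=\sup(\theta h)/(2\eta)$, then bounds the number of passes by

$$k=\lceil\Omega(1+\mu)+d/2\rceil,$$

which is independent of $P$.

During attraction, $v^2\ge2\eta P-\Omega^2x^2$ in the zone $|\theta|\le x$. There are thus at most $k+1$ visits to the zone, each lasting $O(P^{-1/2})$. They cost $O(\sqrt P)$ in $K$, and the time spent outside costs at most $c^2P/8$. Consequently

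$$K\ge3c^2P/8-O(\sqrt P)>c^2P/4 .$$

The assumed bound on $K$ therefore persists up to $3\pi/2$, which proves (C3).

### 5.2 Entropy of the record

Let $R_L$ be the number of distinct records of length $L$ among all nontrivial motions. Since $R_{L+L'}\le R_LR_{L'}$, the limit $h_{\rm rec}=\lim L^{-1}\ln R_L$ exists.

The criterion gives $R_L\ge[2(M-k-1)]^L$, where $M=c_*\lambda-O(1)$. In the other direction, (6) gives $n\le c_*\lambda+O(\ln\lambda)$ for every nontrivial motion. Together these bounds prove the second result.

**Result 2.** *For every frequency and every system in the class of Section 2.3, there is an integer $k$ such that, for all sufficiently large $I_m$, every record with $k<n_l<M$ occurs. Here $M=c_*\lambda-O(1)$. Moreover,*

$$h_{\rm top}\ge\ln(2c_*\lambda)-O(1/\lambda),\qquad h_{\rm rec}=\ln\left(\frac{2c_*}{\omega}\sqrt{\frac{\kappa EI_m}{J}}\right)+O\Big(\frac{\ln\lambda}{\lambda}\Big).$$

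Friction, gravity, joint stiffness and the shape of the magnetic potential enter only through the threshold and the error terms. The magnetic torque enters the leading term only through its slope $\kappa E$.

## 6. Comparison with the published experiment

Nana et al. [1] measured irregular motion at $f=1.1$ Hz and $I_m=550$ mA. There $\omega=6.9115$ and $I_m/\omega^2=0.011514$, so this point lies inside the region (9). Table 3 evaluates Result 1 at that frequency.

**Table 3.** Proved bounds at 1.1 Hz.

| $I_m$ | Model 1: free pass numbers | $h_{\rm top}\ge$ | Model 2: free pass numbers | $h_{\rm top}\ge$ |
|---|---|---|---|---|
| 0.55 A | 4 to 8 | $\ln10$ | 4 to 5 | $\ln4$ |
| 1 A | 4 to 11 | $\ln16$ | 4 to 7 | $\ln8$ |
| 2 A | 4 to 16 | $\ln26$ | 4 to 11 | $\ln16$ |

The two models are chaotic through the same mechanism, which supports their qualitative agreement in [1]. They differ quantitatively, however. Their slopes $\kappa E$ are $8.89$ and $4.68$ N·m/(A·rad). By Result 2, the record entropies of the cut-off Model 1 and of Model 2 differ by $\tfrac12\ln1.90\approx0.32$ per period at large current.

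A difference is already present at the measured point. There (4) gives at least nine passes for small motions of Model 1. For Model 2, the inequality $m\le\lambda\sqrt{\sin r}+\Omega^2/(2\lambda\sqrt{\sin r})$ bounds the right side of (6) by $24.8<8\pi$. No motion of Model 2 therefore makes more than eight passes. To reproduce pass statistics at large current, a torque model should be calibrated on its slope at the origin.

## 7. Conclusion

We have proved that both models of the coil-driven pendulum are chaotic in an explicit parameter region that contains the published chaotic experiment. The barrier separates nearby motions, and the well gives small motions many more passes than ejected ones. The same mechanism operates at every frequency for large currents, where it yields an exact asymptotic law for the entropy of the record.

The results give a chaotic invariant set and do not show that it attracts. The entropy law is two-sided for the record and is a lower bound for the topological entropy. The region (9) is sufficient but is not claimed to be optimal, and the square-wave current of [1] is not treated.
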